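\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\DeclareMathOperator{\Capa}{Cap}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics of the bottom crossing probability for symmetric Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact asymptotics of the bottom crossing probability for symmetric
Markov processes under near-diagonal heat kernel estimates. The leading term is
the time integral of the on-diagonal heat kernel times the capacity of the
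moving ball. On geodesic spaces we give an explicit necessary and sufficient
condition for this formula to hold. We also determine the order of the
probability for every rate function. No relation between the volume growth and
the scale function is required.
\end{abstract}

\section{Introduction}
Lower rate functions measure the transience and the non-point recurrence of a
Markov process. This paper deals with the probability that such a function is
crossed after a large time.

The model case is the symmetric $\alpha$-stable process on ${\mathbb R}^d$ with
$0<\alpha\le2$ and $d\ge\alpha$. Let $g$ decrease to $0$, and put
$h_g=g^{d-\alpha}$ if $d>\alpha$ and $h_g=1/|\log g|$ if $d=\alpha$. By the tests
of Dvoretzky--Erd\H{o}s \cite{DE}, Spitzer \cite{Sp58}, Takeuchi \cite{T} and
Takeuchi--Watanabe \cite{TW}, the process eventually stays outside the ball of
radius $t^{1/\alpha}g(t)$ if and only if $\int^\infty h_g(s)\dd s/s<\infty$.
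Under a further condition on $g$, Wichura obtained
\begin{equation}\label{eq:W}
P_0\left(|X_s|<s^{1/\alpha}g(s)\text{ for some }s>t\right)
\sim L_{d,\alpha}\int_t^\infty h_g(s)\frac{{\rm d}s}{s}.
\end{equation}
See \cite{W} for Brownian motion; we quote his 1979 result for stable processes
from \cite[(1.3)]{S}.

Integral tests beyond the stable case can be found in \cite{BS,G,SW}. To our
knowledge, the most general result on the decay rate is due to Shiozawa
\cite[Theorems 2.4 and 2.6]{S}. He treats jump processes with two-sided
stable-like heat kernel estimates and finds the rate up to constant factors. He
assumes that $g$ varies regularly in a weak sense, and that the volume either
grows polynomially faster than the scale function at all scales or is
comparable to it.

Our purpose is to recover the precision of \eqref{eq:W} without scaling, and to
remove these restrictions. For a radius $\varphi(s)$, the general form of
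\eqref{eq:W} turns out to be
\begin{equation}\label{eq:main}
P_x\left(d(X_s,x)\le\varphi(s)\text{ for some }s>t\right)
\sim\int_t^\infty p(s,x,x)\Capa\nolimits_{1/s}(B(x,\varphi(s)))\dd s.
\end{equation}
We prove the following for a class of processes that contains the one in
\cite{S} as well as diffusions.
\begin{itemize}
\item For every decreasing $g$ and every volume growth, the probability is
comparable to $1\wedge(J+D)$, where $J$ and $D$ are explicit. The term $J$
extends the integrals of \cite{S}. The new term $D$ accounts for crossings
shortly after time $t$, and it cannot be omitted (Theorem \ref{thm:order}).
\item On a geodesic space, \eqref{eq:main} holds if and only if $D=o(J)$. This
condition follows from the hypotheses on $g$ in \cite{S}. On a general space
the same is true up to a factor $1+\eps$ in the radius, which cannot be
omitted either (Theorem \ref{thm:sharp}).
\item For an arbitrary Borel radius, the probability is comparable to a
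capacity on the time axis, and the lower bound in \eqref{eq:main} still holds
(Theorem \ref{thm:general}).
\end{itemize}

For the upper bound we cut time into blocks, as in \cite{S}, but our blocks
accumulate towards $t$. On each block we use a last exit decomposition and the
relation between hitting and capacity that goes back to Spitzer \cite{Sp64};
compare \cite{GS}. For the lower bound we replace the Bonferroni argument of
\cite{S} by an energy identity for a discounted space-time hitting function.
Comparing parabolic capacity with energy is an idea from PDE \cite{AKP,P}; the
point here is to lose no constant. Theorem \ref{thm:general} adapts the Martin
capacity method of Benjamini, Pemantle and Peres \cite{BPP}.

Section \ref{sec:result} states the results, and Section \ref{sec:exam} gives
examples and counterexamples. Section \ref{sec:hit} contains estimates of
capacities and hitting times. The main theorems are proved in Section
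\ref{sec:proof}, and Theorem \ref{thm:general} in Appendix \ref{sec:app}.

The letters $c,C$ and the relations $\lesssim,\asymp$ involve only the constants
$c_i,d_i,L_i$ of Section \ref{sec:result}, together with any parameter shown as
a subscript. In the examples and in Section \ref{sec:rec} they may also depend
on the data given there. We write $f_1\sim f_2$ if $f_1/f_2\to1$.

\section{Results}\label{sec:result}
Let $(M,d)$ be a locally compact separable metric space with a Radon measure
$m$ of full support. Let $(\E,\F)$ be a regular Dirichlet form on $L^2(M;m)$,
local or not, with Hunt process ${\bf M}=(\{X_t\},\{P_x\})$; see \cite{FOT}. We
write $\E(f)=\E(f,f)$ and $\E_\lambda(f)=\E(f)+\lambda\|f\|^2$, where
$\|\cdot\|$ is the $L^2$-norm. For an open set $B$ and $\lambda\ge0$, let
$$\Capa\nolimits_\lambda(B)=\inf\{\E_\lambda(f)\mid f\in\F,\ f\ge1\ m\text{-a.e.\ on }B\}.$$
Let $B(y,r)$ be the open ball and $V(y,r)=m(B(y,r))$. The following three
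assumptions are in force throughout.

\begin{assum}\label{as:vol}
All balls have finite measure. There are an increasing homeomorphism $\phi$ of
$[0,\infty)$ and positive constants $c_i,d_i$ such that, for $y\in M$ and $0<r<R$,
$$c_1\Big(\frac Rr\Big)^{d_1}\le\frac{V(y,R)}{V(y,r)}\le c_2\Big(\frac Rr\Big)^{d_2},\qquad
c_3\Big(\frac Rr\Big)^{d_3}\le\frac{\phi(R)}{\phi(r)}\le c_4\Big(\frac Rr\Big)^{d_4}.$$
\end{assum}

\begin{assum}\label{as:hk}
Outside a properly exceptional Borel set $N$, the process has a symmetric
transition density $p(t,y,z)$ that satisfies the Chapman--Kolmogorov equation
pointwise.
\end{assum}

From now on, starting points and arguments of $p$ lie in $M\setminus N$.

\begin{assum}\label{as:est}
There are $L_1,L_2>0$ such that, for all $t>0$,
\begin{align*}
p(t,y,z)&\le L_2/V(y,\phi^{-1}(t))\quad\text{for all }y,z,\\
p(t,y,z)&\ge L_1/V(y,\phi^{-1}(t))\quad\text{if }d(y,z)\le\phi^{-1}(t).
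\end{align*}
Moreover, $\eta(K):=\sup_{t,y}P_y\big(X_t\notin B(y,K\phi^{-1}(t))\big)\to0$ as $K\to\infty$.
\end{assum}

In particular, ${\bf M}$ is conservative. The processes of \cite{S} satisfy
these assumptions: they are conservative \cite[Remark 2.5]{S}, and summing
their upper bound over dyadic annuli gives $\eta(K)\lesssim K^{-d_3}$.
Conservative diffusions with two-sided Gaussian or sub-Gaussian estimates
satisfy them too.

Fix $x\in M\setminus N$. For a positive Borel function $\varphi$, put
\begin{align*}
q_\varphi(t,x)&=P_x\left(d(X_s,x)\le\varphi(s)\text{ for some }s>t\right),\\
I_\varphi(t)&=\int_t^\infty p(s,x,x)\Capa\nolimits_{1/s}(B(x,\varphi(s)))\dd s.
\end{align*}
We call $\varphi$ a \emph{lower rate function} if $q_\varphi(t,x)\to0$ as
$t\to\infty$. Our estimates are expressed through
$$h(t)=\frac1{V(x,\phi^{-1}(t))},\qquad\rho(s)=\phi(\varphi(s)),\qquad
G(r,v)=\int_0^\infty e^{-u/v}h(u+\phi(r))\dd u.$$

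\subsection{General case}
We call $\varphi$ \emph{admissible} if $\varphi=\phi^{-1}g$ with $g$ positive,
nonincreasing and tending to $0$. For such $\varphi$ we consider times $t>0$
satisfying
\begin{equation}\label{eq:t}
\rho(s)\le s/2\quad\text{for all }s>t,
\end{equation}
which is true for all large $t$. Put $\rho_t=\rho(t+)$ and
$v_t(s)=s-t+\rho_t\le s$, and define
$$w(s)=\frac{h(s)}{G(\varphi(s),s)},\qquad w_t(s)=\frac{h(s)}{G(\varphi(s),v_t(s))},\qquad
b(t)=\frac{V(x,\varphi(t+))}{V(x,\phi^{-1}(t))}.$$
Then $w_t\ge w$. The main term and the boundary term are
$$J(t)=\int_t^\infty w(s)\dd s,\qquad D(t)=b(t)+\int_t^\infty(w_t(s)-w(s))\dd s.$$
They depend only on $V$, $\phi$ and $\varphi$. Lemma \ref{lem:cap} will show that
$I_\varphi\asymp J$.

\begin{thm}\label{thm:order}
If $\varphi$ is admissible and \eqref{eq:t} holds, then
$$q_\varphi(t,x)\asymp1\wedge(J(t)+D(t)),$$
with constants independent of $x$, $t$ and $g$. If $J(1)<\infty$, then $\varphi$ is a
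lower rate function. Otherwise $q_\varphi(t,x)=1$ for all $t$.
\end{thm}

For the exact asymptotics we introduce the condition
\begin{equation}\label{eq:R}
\lim_{a\downarrow1}\limsup_{s\to\infty}
\frac{\Capa_{1/s}(B(x,a\varphi(s)))}{\Capa_{1/s}(B(x,\varphi(s)))}=1.
\end{equation}

\begin{thm}\label{thm:sharp}
Let $\varphi$ be admissible with $J(1)<\infty$.
\begin{enumerate}
\item[{\rm(i)}] For each $\eps>0$ and all large $t$,
$$(1-\eps)I_\varphi(t)\le q_\varphi(t,x)\le(1+\eps)I_{(1+\eps)\varphi}(t)+C_\eps D(t).$$
\item[{\rm(ii)}] If $q_\varphi(t,x)\sim I_\varphi(t)$, then $D(t)=o(J(t))$. Under
\eqref{eq:R} the converse holds.
\item[{\rm(iii)}] If $M$ is geodesic, then \eqref{eq:R} holds.
\item[{\rm(iv)}] If $tw(t)=O(J(t))$, then $D(t)=o(J(t))$.
\end{enumerate}
\end{thm}

When $D\ne o(J)$, we determine the order of $q_\varphi$ but not a leading
constant. The next theorem needs no monotonicity.

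\begin{thm}\label{thm:general}
Let $\varphi$ be Borel with $0<\varphi\le\phi^{-1}$. Then, for all $t>0$,
$$q_\varphi(t,x)\asymp\sup_\mu\left(\iint\frac{h(|s-u|+\rho(s)+\rho(u))}{h(s\vee u)}\,\mu({\rm d}s)\mu({\rm d}u)\right)^{-1},$$
where $\mu$ runs over the probability measures on $(t,\infty)$. If $\varphi$ is a
lower rate function and $\varphi/\phi^{-1}\to0$, then
$q_\varphi(t,x)\ge(1-o(1))I_\varphi(t)$.
\end{thm}

We now specialize to the two cases considered in \cite{S}.

\subsection{Transient case}
\begin{cor}\label{cor:tr}
Let $d_1>d_4$ and let $\varphi$ be admissible. Under \eqref{eq:t},
$$J(t)\asymp\int_t^\infty\frac{V(x,\varphi(s))}{\phi(\varphi(s))}\frac{{\rm d}s}{V(x,\phi^{-1}(s))},
\qquad q_\varphi(t,x)\asymp1\wedge(b(t)+J(t)).$$
If $J(1)<\infty$ and $M$ is geodesic, then
$$q_\varphi(t,x)\sim\int_t^\infty p(s,x,x)\Capa\nolimits_0(B(x,\varphi(s)))\dd s
\quad\Longleftrightarrow\quad b(t)=o(J(t)).$$
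\end{cor}

\subsection{Recurrent case}\label{sec:rec}
\begin{cor}\label{cor:rec}
Suppose that $V(x,r)\asymp\phi(r)$ for all $r>0$, and let $\varphi$ be admissible.
Then $w(s)\asymp1/(s|\log g(s)|)$ for large $s$. If $J(1)<\infty$, then, whether
or not $M$ is geodesic,
$$q_\varphi(t,x)\sim\int_t^\infty\frac{p(s,x,x)}{\int_{\rho(s)}^sp(u,x,x)\dd u}\dd s
\quad\Longleftrightarrow\quad D(t)=o(J(t)).$$
\end{cor}

The hypotheses of \cite[Theorems 2.4 and 2.6]{S} provide $c>1$ such that, for
large $t$, we have $g(ct)\ge g(t)/2$ and $|\log g(ct)|\le2|\log g(t)|$,
respectively. In both cases $w\asymp w(t)$ on $[t,ct]$, so Theorem
\ref{thm:sharp}(iv) applies. Hence both theorems follow from ours. Their
two-sided bounds become asymptotic equalities: in the first case on geodesic
spaces, and in the second case always.

\section{Examples}\label{sec:exam}
\begin{exam}\label{ex:stable}
Take the symmetric $\alpha$-stable process on ${\mathbb R}^d$ with $d>\alpha$, and
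let $\int^\infty g(s)^{d-\alpha}\dd s/s<\infty$. Put $L=p(1,0,0)\Capa_0(B(0,1))$.
By scaling and Corollary \ref{cor:tr},
$$q_\varphi(t,0)\sim L\int_t^\infty g(s)^{d-\alpha}\frac{{\rm d}s}s
\quad\Longleftrightarrow\quad
g(t+)^d=o\left(\int_t^\infty g(s)^{d-\alpha}\frac{{\rm d}s}s\right).$$
This identifies the exact range of validity of \eqref{eq:W}.

The condition can fail. Let $g=e^{-n!}$ on $[2^n,2^{n+1})$. For $t$ just below
$2^{n+1}$ we have $b(t)\asymp e^{-d\,n!}$ and $J(t)\asymp e^{-(d-\alpha)(n+1)!}$.
Thus $\limsup_{t\to\infty}q_\varphi(t,0)/J(t)=\infty$, and even the two-sided
estimate of \cite{S} does not extend to all decreasing $g$.
\end{exam}

\begin{exam}
Condition \eqref{eq:R} cannot be dropped. Keep the process of Example
\ref{ex:stable}, but use the bi-Lipschitz equivalent metric
$\max\{|y-z|\wedge1,|y-z|/2\}$. For large $s$ let $\varphi(s)=1+s^{-3}\sin(s^2)$.
Then $g$ is eventually decreasing, and $D=o(J)$ by Theorem \ref{thm:sharp}(iv).
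The ball $B(0,\varphi(s))$ has Euclidean radius $2\varphi(s)$ if $\varphi(s)>1$,
and $\varphi(s)$ otherwise. Hence
$$I_\varphi(t)\sim\frac{1+2^{d-\alpha}}2\,L\int_t^\infty s^{-d/\alpha}\dd s.$$
Fix $r<2$. Suppose that the process enters the Euclidean ball of radius $r$ at
a large time $s$. With probability close to one, it stays in the Euclidean ball
of radius $2$ during $[s,s+2\pi/s]$, and $\varphi>1$ somewhere in this
interval. Example \ref{ex:stable} therefore gives
$q_\varphi(t,0)\ge(1-o(1))r^{d-\alpha}L\int_t^\infty s^{-d/\alpha}\dd s$. Letting
$r\uparrow2$, we get $\liminf q_\varphi/I_\varphi>1$.
\end{exam}

\begin{exam}
Let $V(x,r)\asymp r^{\alpha_1}$ and $\phi(r)=r^{\beta_1}$ for $r<1$, and let
$V(x,r)\asymp r^{\alpha_2}$ and $\phi(r)=r^{\beta_2}$ for $r\ge1$; see
\cite[Section 3]{S} for such processes. Take $\varphi(s)=s^{-p}$ with $p>0$.
Neither of the following cases is covered by \cite{S}.

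If $\alpha_1>\beta_1$ and $\alpha_2<\beta_2$, as for Brownian motion on
${\mathbb R}\times{\mathbb T}^2$, then
$G(\varphi(s),s)\asymp s^{p(\alpha_1-\beta_1)}+s^{1-\alpha_2/\beta_2}$. Put
$a=p(\alpha_1-\beta_1)+\alpha_2/\beta_2-1$. Then $\varphi$ is a lower rate function
exactly when $a>0$, and in that case $q_\varphi(t,x)\asymp t^{-a}$.

If $\alpha_1=\beta_1$ and $\alpha_2>\beta_2$, then $G(\varphi(s),s)\asymp\log s$ and
$q_\varphi(t,x)\asymp t^{1-\alpha_2/\beta_2}/\log t$.

In both cases \eqref{eq:main} holds for these lower rate functions if $M$ is
geodesic.
\end{exam}

\section{Hitting time distributions}\label{sec:hit}
We abbreviate
$$B(r)=B(x,r),\quad V(r)=V(x,r),\quad\theta(t)=p(t,x,x),\quad
\Gamma(r,v)=\Capa\nolimits_{1/v}(B(r)).$$
The semigroup and the resolvent are denoted by $T_t$ and $U_\lambda$. Our
assumptions give $\theta\asymp h$ and
\begin{gather}
(s/t)^{d_1/d_4}\lesssim h(t)/h(s)\lesssim(s/t)^{d_2/d_3}\qquad(0<t\le s),\label{eq:h}\\
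p(t,x,y)\ge L_1h(t)\qquad\text{if }\phi(d(x,y))\le t,\label{eq:low}\\
p(t,z,y)\le C_Kh(t)\qquad\text{for all }z,\text{ if }\phi(d(x,y))\le Kt.\label{eq:up}
\end{gather}
We have $\theta(t+2a)=\langle\psi,T_t\psi\rangle$ for $\psi=p(a,x,\cdot)\in L^2$. By
the spectral theorem, $\theta$ is smooth, nonincreasing and convex. Hence
\begin{equation}\label{eq:theta}
0\le-\theta'(t)\le2\theta(t/2)/t\lesssim\theta(t)/t.
\end{equation}

The first lemma is a standard oscillation estimate; compare \cite{CKL}.

\begin{lem}\label{lem:flat}
Let $\omega(\eps)$ be the supremum of $|T_tf(y)-T_tf(z)|$ over $t>0$, $0\le f\le1$ and
$d(y,z)\le\eps\phi^{-1}(t)$. Then $\omega(0+)=0$. Moreover,
$p(t,y,z)/\theta(t)\to1$ as $\eps\to0$, uniformly in $t>0$ and $y,z\in B(\eps\phi^{-1}(t))$.
\end{lem}

\begin{proof}
Let $d(y,z)\le\eps\phi^{-1}(t)$, $r=2\eps\phi^{-1}(t)$ and $u=\phi(r)$. For small $\eps$ we
have $u\le t/2$. On $B(y,r/2)$, both $p(u,y,\cdot)$ and $p(u,z,\cdot)$ are
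$\gtrsim1/V(y,r)$. So these two laws have a common part of some fixed mass
$c>0$. Each law gives mass at most $\eta(K)$ to the complement of
$B(y,(K+1)r)$. Integrating $T_{t-u}f$ against the two remainders, we get for
$K\ge1$
$$\omega(\eps)\le(1-c)\,\omega(CK\eps)+2\eta(K).$$
Let $\eps\to0$ and then $K\to\infty$ to obtain $\omega(0+)=0$.

For the second claim, write $p(t,\cdot,z)=T_{t/2}f$, where
$f=p(t/2,\cdot,z)\lesssim h(t)$ by \eqref{eq:up}. Then
$|p(t,y,z)-p(t,x,z)|\lesssim\omega(C\eps)h(t)$. The same bound holds for
$|p(t,z,x)-p(t,x,x)|$.
\end{proof}

We next record some properties of $G$. It is nonincreasing in $r$ and
nondecreasing in $v$, while $G(r,v)/v$ is nonincreasing in $v$. Also
\begin{equation}\label{eq:G0}
e^{-1}vh(v+\phi(r))\le G(r,v)\le vh(\phi(r)).
\end{equation}
Changing $r$ by a bounded factor changes $h(u+\phi(r))$ by a bounded factor. The
same is therefore true of $G(r,v)$ and of $1/G(r,v)-1/G(r,s)$.

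Put $\gamma=(d_1/d_4)\wedge(1/2)$. We have
\begin{align}
G(r,s)&\lesssim(s/v)^{1-\gamma}G(r,v)&&(\phi(r)\le v\le s),\label{eq:G1}\\
G(r,s)-G(r,\delta s)&\le(\eps/\delta)G(r,s)+sh(\eps s)&&(0<\delta,\eps<1).\label{eq:G2}
\end{align}
For \eqref{eq:G1}, the part $u\le v$ of $G(r,s)$ is at most $eG(r,v)$. On $u>v$,
use $h(u)\lesssim(v/u)^\gamma h(v)$ and then \eqref{eq:G0}. For \eqref{eq:G2}, split
the integral at $u=\eps s$.

Let $B$ be an open set of finite capacity with hitting time $\sigma$, and let
$\lambda>0$. We use the following facts \cite[Lemmas 2.1.1 and 4.2.1]{FOT}. The
function $e_\lambda(y)=E_y[e^{-\lambda\sigma}]$ belongs to $\F$, equals $1$ on $B$, and
attains $\Capa_\lambda(B)$. For $f\in\F$,
\begin{equation}\label{eq:eq}
\E_\lambda(e_\lambda,f)\ge0\ \text{ if }f\ge0\text{ on }B,\qquad
\E_\lambda(e_\lambda,f)=\Capa\nolimits_\lambda(B)\ \text{ if }f=1\text{ on }B.
\end{equation}

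\begin{lem}\label{lem:cap}
For $r>0$ and $0<v\le s$,
$$\Gamma(r,v)\asymp\frac1{G(r,v)},\qquad
\Gamma(r,v)-\Gamma(r,s)\asymp\frac1{G(r,v)}-\frac1{G(r,s)}.$$
\end{lem}

\begin{proof}
Let $B=B(r)$, $a=\phi(r)$ and $\psi=p(a,x,\cdot)$. For $u\ge0$,
\begin{gather}
\langle\psi,T_u\psi\rangle\asymp h(u+a),\qquad T_u\psi\gtrsim h(u+a)\text{ on }\overline B,\label{eq:psi}\\
T_u\one_B\lesssim V(r)h(u+a),\qquad\langle\one_B,T_u\one_B\rangle\gtrsim V(r)^2h(u+a).\label{eq:one}
\end{gather}
Here \eqref{eq:psi} follows from Chapman--Kolmogorov and \eqref{eq:low}. The first
bound in \eqref{eq:one} is trivial for $u\le a$, and follows from \eqref{eq:up} for
$u>a$. For the second, the left side is nonincreasing in $u$, and the lower
bound of Assumption \ref{as:est} applies on $B\times B$ at time $u+\phi(2r)$.

Let $\lambda=1/v$. The test function $U_\lambda\psi/\inf_BU_\lambda\psi$ shows that $B$ has
finite capacity and gives the second inequality in
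\begin{equation}\label{eq:var}
\frac{V(r)^2}{\langle\one_B,U_\lambda\one_B\rangle}\le\Gamma(r,v)\le
\frac{\langle\psi,U_\lambda\psi\rangle}{(\inf_BU_\lambda\psi)^2}.
\end{equation}
The first is the Cauchy--Schwarz inequality for
$V(r)=\E_\lambda(e_\lambda,U_\lambda\one_B)$. Together with \eqref{eq:psi} and
\eqref{eq:one}, this proves $\Gamma\asymp1/G$.

By the strong Markov property,
$U_\lambda f(y)\ge E_y[e^{-\lambda\sigma}U_\lambda f(X_\sigma)]$ for $f\ge0$, with equality for
$f=\one_B$. Since $X_\sigma\in\overline B$, we obtain
$$\frac{U_\lambda\one_B}{V(r)G(r,v)}\lesssim e_\lambda\lesssim\frac{U_\lambda\psi}{G(r,v)}.$$
Put $\mu=1/s$. By \eqref{eq:eq},
$\Gamma(r,v)-\Gamma(r,s)=(\lambda-\mu)\langle e_\lambda,e_\mu\rangle$. The resolvent equation
gives
$$(\lambda-\mu)\langle U_\lambda f,U_\mu f\rangle
=\int_0^\infty(e^{-\mu u}-e^{-\lambda u})\langle f,T_uf\rangle\dd u.$$
For $f=\psi$ and for $f=\one_B/V(r)$, this is comparable to $G(r,s)-G(r,v)$. The
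second claim follows.
\end{proof}

\begin{lem}\label{lem:hit}
For $a,\tau,r,v>0$,
$$P_x\big(X_u\in B(r)\text{ for some }u\in[a,a+\tau)\big)
\le(\tau+v)\,\Gamma(r,v)\sup_{a\le u\le a+\tau,\ y\in B(r)}p(u,x,y).$$
\end{lem}

\begin{proof}
Let $B=B(r)$ and $\lambda=1/v$. Take times $u_1<\dots<u_n$ in $(a,a+\tau)$. Let
$\ell_k(y)$ be the probability of being outside $B$ at $u_{k+1},\dots,u_n$, given
$X_{u_k}=y$. The event that $X_{u_k}\in B$ for some $k$ has $P_x$-probability
$\sum_k\int_Bp(u_k,x,y)\ell_k(y)\,m({\rm d}y)$. Since $m$ is invariant, its
$P_m$-measure is $\sum_k\int_B\ell_k\dd m\le P_m(\sigma\le\tau)$. Now let the times
become dense. As $B$ is open and the paths are right continuous, it remains to
prove that $P_m(\sigma\le\tau)\le(\tau+v)\Gamma(r,v)$.

For $f\in L^2$ with $0\le f\le1$ we have $e_\lambda-\lambda U_\lambda f\ge0$ on $B$. So
\eqref{eq:eq} gives $\lambda\langle e_\lambda,f\rangle\le\Gamma(r,v)$, and hence
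$\int e_\lambda\dd m\le v\Gamma(r,v)$. Let $\sigma_u$ be the hitting time for the path
shifted by $u$. On $\{\sigma\le\tau\}$,
$$e^{-\lambda\sigma}+\lambda\int_0^\tau e^{-\lambda\sigma_u}\dd u\ge
e^{-\lambda\sigma}+\lambda\int_0^\sigma e^{-\lambda(\sigma-u)}\dd u=1.$$
Integration against $P_m$ yields
$P_m(\sigma\le\tau)\le(1+\lambda\tau)\int e_\lambda\dd m$, as required.
\end{proof}

\begin{lem}\label{lem:geo}
If $M$ is geodesic, then $\Gamma((1+\eps)r,v)/\Gamma(r,v)\to1$ as $\eps\downarrow0$,
uniformly in $r>0$ and $v\ge\phi(r)$.
\end{lem}

\begin{proof}
Let $e^r$ be the function $e_{1/\phi(r)}$ for $B(r)$. Let $\omega_1(\eps)$ be the
supremum of $1-e^r(y)$ over $r>0$ and $d(x,y)\le(1+\eps)r$. For such $y$ and
$\eps<1$, a geodesic from $x$ to $y$ contains a point $z$ with
$B(z,\eps r)\subset B(r)\cap B(y,3\eps r)$. So $P_y(X_u\in B(r))\ge c$ for
$u=\phi(3\eps r)$. Since $e^r\ge e^{-u/\phi(r)}T_ue^r$, we get for small $\eps$
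$$1-e^r(y)\le\frac u{\phi(r)}+T_u(1-e^r)(y)
\le C\eps^{d_3}+(1-c)\,\omega_1((3K+1)\eps)+\eta(K).$$
As in Lemma \ref{lem:flat}, it follows that $\omega_1(0+)=0$. For $v\ge\phi(r)$ we have
$e_{1/v}\ge e^r$. Thus $e_{1/v}/(1-\omega_1(\eps))$ is a test function for
$\Gamma((1+\eps)r,v)$.
\end{proof}

\section{Proof of Theorems \ref{thm:order} and \ref{thm:sharp}}\label{sec:proof}
We write $q=q_\varphi(t,x)$. Except in Proposition \ref{prop:energy}, $\varphi$ is
admissible and \eqref{eq:t} holds. Monotonicity of $g$ implies that
\begin{equation}\label{eq:mono}
\varphi(u)\le C_K\varphi(s),\quad w(u)\le C_Kw(s)\qquad(s\le u\le Ks).
\end{equation}
In particular, $\varphi(u)\lesssim\varphi(t+)$ for $t<u\le2t$. In the integrals below,
$s$ always ranges over a subset of $(t,\infty)$. Note that
\begin{equation}\label{eq:far}
v_t(s)\ge t\quad\Longrightarrow\quad v_t(s)\ge s/2\ \text{ and }\ w_t(s)\le2w(s).
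\end{equation}

\begin{lem}\label{lem:layer}
For $\rho_t\le\ell\le t$,
\begin{equation}\label{eq:layer}
b(t)+\int_{v_t(s)\le\ell}w_t(s)\dd s\lesssim\frac{\ell h(t)}{G(\varphi(t+),\ell)}\lesssim\frac{h(t)}{h(\ell)}.
\end{equation}
If $J(1)<\infty$, then $sw(s)\to0$, and for each $\delta\in(0,1)$,
\begin{gather}
G(\varphi(s),\delta s)\sim G(\varphi(s),s)\qquad(s\to\infty),\label{eq:slow}\\
D(t)\le C\delta^\gamma tw(t)+o(J(t))\qquad(t\to\infty).\label{eq:D}
\end{gather}
\end{lem}

\begin{proof}
If $v=v_t(s)\le\ell$, then $s\le2t$. By \eqref{eq:mono} and \eqref{eq:G1},
$w_t(s)\lesssim h(t)(\ell/v)^{1-\gamma}/G(\varphi(t+),\ell)$, which we integrate in $v$.
By \eqref{eq:G0} and the monotonicity of $G(r,v)/v$,
$$\frac1{h(\rho_t)}\le\frac{\rho_t}{G(\varphi(t+),\rho_t)}\le\frac\ell{G(\varphi(t+),\ell)}\lesssim\frac1{h(\ell)}.$$
Since $b(t)=h(t)/h(\rho_t)$, this proves \eqref{eq:layer}.

If $J(1)<\infty$, then $sw(s)\lesssim J(s/2)\to0$ by \eqref{eq:mono}. As
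$sh(\eps s)/G(\varphi(s),s)\le C_\eps sw(s)$, \eqref{eq:G2} gives \eqref{eq:slow}.

For large $t$ we may take $\ell=\delta t$ in \eqref{eq:layer}. By \eqref{eq:G1}, the
resulting bound is at most $C\delta^\gamma tw(t)$. Where $v_t(s)>\delta t$, we have
$v_t(s)\ge\delta s/2$. So $w_t=(1+o(1))w$ there by \eqref{eq:slow}, and
\eqref{eq:D} follows.
\end{proof}

\subsection{Upper bounds}
\begin{prop}\label{prop:upper}
We have $q\lesssim J(t)+D(t)$. If $J(1)<\infty$, then the upper bound of Theorem
{\rm\ref{thm:sharp}(i)} holds.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1]$ and put $\delta=\eps^2$. Define $s_j$ by
$v_t(s_j)=(1+\delta)^j\rho_t$ for $j\ge0$, and let $Q_j=[s_j,s_{j+1})$. Then
$$s_0=t,\qquad|Q_j|=\delta v_t(s_j),\qquad s_{j+1}\le(1+\delta)s_j.$$
Let $A_j$ be the event that $d(X_u,x)\le\varphi(u)$ for some $u\in Q_j$ with $u>t$.
Lemma \ref{lem:hit} with $v=\rho_t$, Lemma \ref{lem:cap} and \eqref{eq:G0} give
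$P_x(A_0)\lesssim b(t)$.

For $j\ge1$ put $a_j=\phi^{-1}(s_{j+1})/\phi^{-1}(s_{j-1})\le C$. Then
$\varphi(u)\le a_j\varphi(s)$ for $s\in Q_{j-1}$ and $u\in Q_j$. Call $j$ \emph{bad} if
$a_j\ge1+\eps$. For $s\in Q_{j-1}$ let
$$r(s)=\begin{cases}2a_j\varphi(s)&\text{if $j$ is bad},\\(1+\eps)\varphi(s)&\text{otherwise}.\end{cases}$$
On $A_j$ the process visits $B(r(s))$ during $Q_j$. For $u\in Q_j$ and
$y\in B(r(s))$ we have $d(x,y)\le Cg(t)\phi^{-1}(u)$. Hence
$p(u,x,y)\le\beta_t\theta(u)\le\beta_t\theta(s)$, where $\beta_t\le L_2/L_1$, and
$\beta_t\to1$ by Lemma \ref{lem:flat}.

Apply Lemma \ref{lem:hit} with $v=\delta^2v_t(s)$, noting that
$|Q_j|+v\le(1+\delta)^2|Q_{j-1}|$. Averaging over $s\in Q_{j-1}$ and summing over
$j$, we obtain
\begin{equation}\label{eq:sum}
q\le Cb(t)+\beta_t(1+\delta)^2\int_t^\infty\theta(s)\,\Gamma\big(r(s),\delta^2v_t(s)\big)\dd s.
\end{equation}
With $\eps=1$, Lemma \ref{lem:cap} gives the first claim.

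Now let $J(1)<\infty$. We first replace $\delta^2v_t(s)$ by $s$ in \eqref{eq:sum}.
The map $\lambda\mapsto\Capa_\lambda(B)$ is concave, being an infimum of affine
functions. So if $v=v_t(s)\le s/2$, then
$$\Gamma(r(s),\delta^2v)-\Gamma(r(s),s)\le2\delta^{-2}\big(\Gamma(r(s),v)-\Gamma(r(s),s)\big)
\le C_\eps\frac{w_t(s)-w(s)}{\theta(s)}$$
by Lemma \ref{lem:cap}. If $v>s/2$, the left side is $o(w(s)/\theta(s))$ by Lemma
\ref{lem:cap} and \eqref{eq:slow}. Let $Z$ be the union of the $Q_{j-1}$ with $j$
bad. The integral in \eqref{eq:sum} is then at most
$$I_{(1+\eps)\varphi}(t)+C\int_Zw(s)\dd s+C_\eps D(t)+o(J(t)).$$

To estimate the integral over $Z$, let
$S_k=\{s\mid2^k\le v_t(s)/\rho_t<2^{k+1}\}$ for $k\ge0$. Consider the consecutive
indices $j$ for which $Q_{j-1}$ meets $S_k$. The corresponding points $s_{j\pm1}$ are
within a factor $16$ of each other, so $\sum\log a_j\le C$ by telescoping. At most
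$C/\eps$ of these indices are bad. Thus $|Z\cap S_k|\lesssim(\delta/\eps)|S_k|=\eps|S_k|$.
For $k\ge1$, \eqref{eq:mono} gives
$\int_{Z\cap S_k}w\lesssim\eps\int_{S_{k-1}}w$. For $k=0$, \eqref{eq:layer} gives
$\int_{S_0}w\lesssim b(t)$. Therefore $\int_Zw\lesssim\eps J(t)+b(t)$.

Since $J\asymp I_\varphi\le I_{(1+\eps)\varphi}$, we conclude that
$q\le(1+C\eps)I_{(1+\eps)\varphi}(t)+C_\eps D(t)$ for large $t$. Replacing $\eps$ by a
small multiple of itself completes the proof.
\end{proof}

\subsection{Lower bounds}
For the moment, let $\varphi$ be any Borel function with $0<\varphi\le\phi^{-1}$ on
$(t,\infty)$. By \eqref{eq:theta} we can fix a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:Lambda}
\Lambda\theta(s)/s+\theta'(s)/2\ge\theta(s)/s\qquad(s>0).
\end{equation}
For an integer $n>t$ and $s\ge t$, put $W_s=n\one_{\{s\le n\}}\one_{B(\varphi(s))}$ and
$$\xi_s=\int_s^\infty\frac\Lambda u\Big(\frac su\Big)^\Lambda
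\left(1-\exp\Big(-\int_s^uW_a(X_a)\dd a\Big)\right)\dd u\in[0,1].$$
Integrating by parts, we see that $\xi_s=0$ for $s\ge n$ and that, for a.e.\ $s$,
\begin{equation}\label{eq:ode}
W_s(X_s)(1-\xi_s)=-\xi_s'+(\Lambda/s)\xi_s.
\end{equation}
Let $\Psi^n_s(y)$ be the expectation of $\xi_s$ for the process started from $y$ at
time $s$, and let $f_s=W_s(1-\Psi^n_s)$. By \eqref{eq:ode} and the Markov property,
\begin{equation}\label{eq:duh}
\Psi_s^n=\int_s^\infty(s/u)^\Lambda\,T_{u-s}f_u\dd u.
\end{equation}
As $n\to\infty$, $\Psi^n_s$ increases to a function $\Psi_s\le1$. Define
$$H(t)=\frac12\theta(t)\|\Psi_t\|^2+\int_t^\infty\theta(s)\E_{1/s}(\Psi_s)\dd s,\qquad
\kappa_t=\inf_{s>t,\ y\in B(\varphi(s))}\frac{p(s,x,y)}{\theta(s)},$$
where $\E_{1/s}=\infty$ outside $\F$. By \eqref{eq:low}, $\kappa_t\ge L_1/L_2$.

\begin{prop}\label{prop:energy}
For each $\delta\in(0,1]$ there is a constant $C_\delta$ with the following
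property. If $C_\delta q<\kappa_t$, then $\Psi_s\in\F$ and $\Psi_s=1$ a.e.\ on
$B(\varphi(s))$ for a.e.\ $s>t$, and
$$I_\varphi(t)+\frac12\theta(t)\|\Psi_t\|^2\le H(t)\le\frac{(1+\Lambda\delta)q}{\kappa_t-C_\delta q}.$$
\end{prop}

\begin{proof}
Let $F_n=\int_t^\infty\theta(s)\|f_s\|_{L^1}\dd s$, which is finite. By the Markov
property,
\begin{equation}\label{eq:N}
E_x\left[\int_t^\infty W_s(X_s)(1-\xi_s)\dd s\right]=\int_t^\infty T_sf_s(x)\dd s\ge\kappa_tF_n.
\end{equation}
The stopping time $S=\inf\{s>t\mid\int_t^sW_a(X_a)\dd a>0\}$ satisfies
$P_x(S<\infty)\le q$. The integrand on the left of \eqref{eq:N} vanishes a.e.\ before
$S$. By \eqref{eq:ode}, its integral over $[S,(1+\delta)S]$ is at most
$1+\Lambda\delta$. By the strong Markov property and \eqref{eq:up}, the remaining part
has expectation
$$\int_t^\infty E_x\big[T_{s-S}f_s(X_S);\,(1+\delta)S\le s\big]\dd s\le C_\delta F_nP_x(S<\infty).$$
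Thus $\kappa_tF_n\le q(1+\Lambda\delta+C_\delta F_n)$, that is,
\begin{equation}\label{eq:Fn}
F_n\le\frac{(1+\Lambda\delta)q}{\kappa_t-C_\delta q}.
\end{equation}

Let ${\cal L}$ be the $L^2$-generator. The function $f$ belongs to
$L^2([t,n];L^2(m))$. By \eqref{eq:duh} and the spectral theorem, so do
$\partial_s\Psi^n$ and ${\cal L}\Psi^n$, and
$$f_s=-\partial_s\Psi^n_s-{\cal L}\Psi^n_s+(\Lambda/s)\Psi^n_s,\qquad\Psi^n_n=0.$$
We also have $\|f_s\|_{L^1}=\langle f_s,\Psi^n_s\rangle+\int W_s(1-\Psi_s^n)^2\dd m$.
Multiply this by $\theta(s)$, integrate by parts in $s$, and use
\eqref{eq:Lambda}. The result is
$$F_n\ge\frac12\theta(t)\|\Psi^n_t\|^2+\int_t^n\theta(s)
\left(\E_{1/s}(\Psi^n_s)+n\int_{B(\varphi(s))}(1-\Psi^n_s)^2\dd m\right)\dd s.$$
Now let $n\to\infty$. Fatou's lemma, the lower semicontinuity of $\E$ and
\eqref{eq:Fn} give the upper bound for $H(t)$. They also show that, for a.e.\ $s$,
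$\Psi_s\in\F$ and $\Psi_s=1$ a.e.\ on $B(\varphi(s))$. Hence
$\E_{1/s}(\Psi_s)\ge\Gamma(\varphi(s),s)$, which gives the lower bound.
\end{proof}

Taking $\delta=1$, we find a constant $c_0>0$ such that
\begin{equation}\label{eq:H1}
q\le c_0\quad\Longrightarrow\quad\text{Proposition \ref{prop:energy} applies and }H(t)\lesssim q.
\end{equation}
If $\varphi/\phi^{-1}\to0$, then $\kappa_t\to1$ by Lemma \ref{lem:flat}. If also $q\to0$,
we let $t\to\infty$ and then $\delta\to0$ to get
\begin{equation}\label{eq:H2}
I_\varphi(t)\le H(t)\le(1+o(1))q.
\end{equation}

We return to admissible $\varphi$ and show that the excess $H-I_\varphi$ controls the
boundary term.

\begin{prop}\label{prop:excess}
If $q\le c_0$, then for each $\eps\in(0,1/2]$,
$$b(t)+\int_{v_t(s)\le t}(w_t(s)-w(s))\dd s\le C_\eps\big(H(t)-I_\varphi(t)\big)+C\eps H(t).$$
\end{prop}

\begin{proof}
By \eqref{eq:duh}, $\Psi_t\ge(t/s)^\Lambda T_{s-t}\Psi_s$. Let $s\downarrow t$ along times
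at which $\Psi_s=1$ a.e.\ on $B(\varphi(s))$. This gives $\|\Psi_t\|^2\ge V(r)$ for every
$r<\varphi(t+)$, so
\begin{equation}\label{eq:init}
h(\rho_t)\|\Psi_t\|^2\ge1.
\end{equation}

By \eqref{eq:mono} and \eqref{eq:t}, there is a constant $K\ge1$ such that
$\rho(u)\le u-t+K\rho_t$ for all $u>t$. Let $v=v_t(s)\le t$ and $u\ge s$. Then
$$\rho(u)\le u-t+Kv\le\frac{K+1}\eps\,(u-s+\eps v).$$
For $z\in B(\varphi(u))$ and every $y$, \eqref{eq:h}--\eqref{eq:up} therefore give
$$p(u-s+\eps v,y,z)\le C_\eps h(u-t+Kv)\le C_\eps\,p(u-t+Kv,x,z).$$
Insert this into \eqref{eq:duh}, use $s\le2t$, and let $n\to\infty$. We get
$$\sup_yT_{\eps v}\Psi_s(y)\le C_\eps T_{Kv}\Psi_t(x)\le C_\eps h(v)^{1/2}\|\Psi_t\|.$$
So there is $c_\eps\in(0,1)$ such that $T_{\eps v}\Psi_s\le\eps$ whenever
$h(v)\|\Psi_t\|^2\le c_\eps$. Put
$$\ell=\sup\{v\in[\rho_t,t]\mid h(v)\|\Psi_t\|^2>c_\eps\}.$$
This set is nonempty by \eqref{eq:init}, and $1/h(\ell)\le C_\eps\|\Psi_t\|^2$ by
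\eqref{eq:h}. Hence \eqref{eq:layer} and Proposition \ref{prop:energy} yield
\begin{equation}\label{eq:near}
b(t)+\int_{v_t(s)\le\ell}w_t(s)\dd s\le C_\eps h(t)\|\Psi_t\|^2\le C_\eps\big(H(t)-I_\varphi(t)\big).
\end{equation}

For a.e.\ $s$ with $\ell<v=v_t(s)\le t$, the function
$(\Psi_s-T_{\eps v}\Psi_s)/(1-\eps)$ is a test function for $\Gamma(\varphi(s),v)$.
Since $(\zeta+1/v)(1-e^{-\eps v\zeta})^2\le(1+\eps)\zeta$ for $\zeta\ge0$, the spectral
theorem gives
$$\Gamma(\varphi(s),v)\le\frac{1+\eps}{(1-\eps)^2}\,\E(\Psi_s)\le(1+C\eps)\,\E_{1/s}(\Psi_s).$$
By Lemma \ref{lem:cap}, it follows that
$$w_t(s)-w(s)\lesssim\theta(s)\big(\E_{1/s}(\Psi_s)-\Gamma(\varphi(s),s)\big)+\eps\,\theta(s)\E_{1/s}(\Psi_s).$$
The first term on the right is nonnegative for a.e.\ $s>t$, and its integral over
$(t,\infty)$ is at most $H(t)-I_\varphi(t)$. Integrating and adding \eqref{eq:near}
proves the claim.
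\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound is in Proposition \ref{prop:upper}. For the lower bound we may
assume that $q\le c_0$. Then $J\asymp I_\varphi\le H$. Proposition \ref{prop:excess} with
$\eps=1/2$ and \eqref{eq:far} give $D\lesssim H+J$. Hence $J+D\lesssim q$ by \eqref{eq:H1}.

If $J(1)<\infty$, then $D(t)\to0$ by Lemma \ref{lem:layer}, so $q\to0$. Suppose that
$J(1)=\infty$, and let $A$ be the event that $d(X_s,x)\le\varphi(s)$ for arbitrarily
large $s$. The lower bound shows that $P_x(A)>0$. The conditional probability of $A$
given the past up to time $s$ has the form $\Phi_s(X_s)$, where $0\le\Phi_s\le1$ and
$\Phi_s=T_{u-s}\Phi_u$ for $u>s$. Letting $u\to\infty$ in Lemma \ref{lem:flat}, we see
that $\Phi_s$ is constant. Martingale convergence then forces $P_x(A)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
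Part (i) follows from Proposition \ref{prop:upper} and \eqref{eq:H2}.

If $q\sim I_\varphi$, then $H-I_\varphi=o(J)$ by \eqref{eq:H2}. Proposition
\ref{prop:excess} bounds $b(t)$ and the part of $D(t)$ with $v_t(s)\le t$ by
$(C\eps+o(1))J(t)$. The rest of $D(t)$ is $o(J(t))$ by \eqref{eq:far} and
\eqref{eq:slow}. Since $\eps$ is arbitrary, $D=o(J)$. The converse follows from (i) and
\eqref{eq:R}. This proves (ii).

Part (iii) follows from Lemma \ref{lem:geo}, and part (iv) from \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tr}]
Let $a=\phi(r)$. Since $d_1/d_4>1$, \eqref{eq:h} and \eqref{eq:G0} show that
$G(r,v)\asymp ah(a)$ for $v\gtrsim a$, including $v=\infty$. As
$v_t(s)\gtrsim\rho(s)$, we get $w_t\asymp w$ and the two-sided estimates. Moreover,
$$1-\frac{G(r,v)}{G(r,\infty)}\lesssim\int_0^\infty\frac{1-e^{-au/v}}{(1+u)^{d_1/d_4}}\dd u\to0
\qquad(v/a\to\infty).$$
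Letting $s\to\infty$ in Lemma \ref{lem:cap}, we deduce that
$\Gamma(r,v)\sim\Capa_0(B(r))$ as $v/\phi(r)\to\infty$. So the integral in the corollary
is asymptotic to $I_\varphi(t)$.

It remains to show that $b=o(J)$ implies $D=o(J)$. Fix a large $A$. If
$v_t(s)\ge A\rho_t$ and $t$ is large, then $v_t(s)/\rho(s)\gtrsim A$. This follows from
\eqref{eq:mono} for $s\le2t$, and from $\rho(s)/s\to0$ for $s>2t$. Given $\eps>0$, we can
therefore choose $A$ so that $w_t-w\le\eps w$ for these $s$. Then \eqref{eq:layer} with
$\ell=A\rho_t$ gives $D\le C_Ab+\eps J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Here $h(u)\asymp1/u$, so $G(r,s)\asymp\log(1+s/\phi(r))$. This gives the estimate of
$w$. Let $a=\phi(r)$, $B=B(r)$, $\psi=p(a,x,\cdot)$ and
$$Q=\int_a^s\theta(u)\dd u\asymp\log(s/a).$$
Given $\eps>0$, Lemma \ref{lem:flat} provides $K\ge1$ such that
$|p(u,y,z)/\theta(u)-1|\le\eps$ for $u\ge Ka$ and $y,z\in B$. For $s\ge2Ka$, split the
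resolvent integrals at $Ka$ and use \eqref{eq:one}. We obtain
\begin{gather*}
\inf_BU_{1/s}\psi\ge(1-\eps)Q-C_K,\qquad\langle\psi,U_{1/s}\psi\rangle\le Q+C,\\
\langle\one_B,U_{1/s}\one_B\rangle\le\big((1+\eps)Q+C_K\big)V(r)^2.
\end{gather*}
By \eqref{eq:var}, $\Gamma(r,s)\sim1/Q$ as $s/a\to\infty$. Multiplying $r$ by a bounded
factor changes $Q$ by $O(1)$. Hence \eqref{eq:R} holds, and Theorem
\ref{thm:sharp}(ii) applies.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:general}}\label{sec:app}
The last assertion is \eqref{eq:H2}. For the first, let $k(s,u)$ be the kernel in
the theorem.

For the lower bound, put
$$Y_s=\frac{\one_{\{X_s\in B(\varphi(s))\}}}{h(s)V(\varphi(s))}.$$
Then $L_1\le E_x[Y_s]\le L_2$. For $s\le u$,
$$E_x[Y_sY_u]\le
\frac{L_2\langle\one_{B(\varphi(s))},T_{u-s}\one_{B(\varphi(u))}\rangle}{h(u)V(\varphi(s))V(\varphi(u))}
\lesssim k(s,u),$$
where we used symmetry and applied the first bound in \eqref{eq:one} to the larger
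ball. The Cauchy--Schwarz inequality for $\int Y_s\,\mu({\rm d}s)$ gives
$q\gtrsim(\iint k\dd\mu\dd\mu)^{-1}$.

For the upper bound, note that $q>0$. By the optional section theorem
\cite[IV.84]{DM}, there is a stopping time $S>t$ such that $P_x(S<\infty)\ge q/2$ and
$d(X_S,x)\le\varphi(S)$ on $\{S<\infty\}$. Let $\nu$ be the law of $S$ restricted to
$(t,\infty)$, with mass $|\nu|$, and write $s^*=s+\rho(s)$. The strong Markov property
and \eqref{eq:low} give, for every $u>t$,
$$\theta(u^*)\ge E_x\big[p(u^*-S,X_S,x);\,S<u^*\big]\ge L_1\int_{s^*\le u^*}h(u^*-s)\,\nu({\rm d}s).$$
If $s^*\le u^*$, then $u^*\ge s\vee u$ and $u^*-s\le|s-u|+\rho(u)$. Hence
$k(s,u)\le h(u^*-s)/h(u^*)$, and so
$$\int_{s^*\le u^*}k(s,u)\,\nu({\rm d}s)\le L_2/L_1.$$
Since $k$ is symmetric, $\iint k\dd\nu\dd\nu\le2(L_2/L_1)|\nu|$. Taking
$\mu=\nu/|\nu|$, we conclude that
$q\le2|\nu|\lesssim(\iint k\dd\mu\dd\mu)^{-1}$. \qed

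\end{document}
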